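\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\O}{\mathcal{O}}

\begin{document}
\title{Riemann-Hilbert analysis for nested quadrature rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nested positive quadrature rules whose number of nodes doubles at every step. For Lebesgue measure we prove that the supremum of the asymptotic degree per node is exactly $3/2$, the value suggested by Patterson's construction. For the weights $\sqrt{1-x^2}\,h(x)$, with $h$ positive and analytic, we prove that this construction itself can be repeated forever, starting from any Gauss rule of sufficiently high order. The main step moves the cut of a Stieltjes transform to a second contour, as one does for Nikishin systems.
\end{abstract}

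\section{Introduction}\label{sec1}

Let $w$ be a positive integrable function on $(-1,1)$. A quadrature rule
\[ Qf=\sum_{j=1}^n\lambda_jf(x_j), \]
with distinct nodes $x_j\in[-1,1]$, is positive if all $\lambda_j>0$. Its degree $\deg Q$ is the largest $d$ for which $Qf=\int_{-1}^1fw\,dx$ for all polynomials of degree $\le d$. It is classical \cite{Szego} that $\deg Q\le2n-1$, with equality for the Gauss rule. Gauss rules of different orders usually do not contain each other's nodes, whereas adaptive integration and sparse grids need rules that reuse earlier function values. By a \emph{doubling sequence} we mean an infinite sequence of positive rules $Q_m$ with $n_m$ nodes, such that $n_{m+1}=2n_m+1$ and every node of $Q_m$ is a node of $Q_{m+1}$.

Kronrod \cite{Kronrod} and Patterson \cite{Patterson} proposed the following way to add nodes. Let $H$ be a polynomial of degree $n$ which vanishes at the nodes of $Q$. One looks for a polynomial $G$ of degree $n+1$ with
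\begin{equation}\label{orth}
\int_{-1}^1H(x)G(x)x^kw(x)\,dx=0,\qquad 0\le k\le n.
\end{equation}
If the zeros of $HG$ are simple and lie in $(-1,1)$, then the interpolatory rule at these zeros has degree $\ge3n+1$. If it is also positive, we call it the \emph{Patterson extension} of $Q$. There is at most one, because the difference of two extensions has at most $3n+2$ nodes and annihilates the polynomials of degree $\le3n+1$. Since $Hw$ changes sign, the extension need not exist.

It has been an open problem since 1968 for which weights this step can be repeated indefinitely; see the surveys \cite{Gautschi,Monegato2,Notaris}. An infinite Patterson sequence has $\deg Q_m/n_m\ge3/2-o(1)$. The asymptotic form of the problem is therefore to find
\begin{equation}\label{cw}
c(w)=\sup\,\liminf_{m\to\infty}\frac{\deg Q_m}{n_m},
\end{equation}
where the supremum is over all doubling sequences.

Most earlier work deals with the first extension of a Gauss rule. For $w=1$, Szeg\H{o} \cite{Szego35} located the zeros of $G$, Monegato \cite{Monegato1} proved positivity, and Rabinowitz \cite{Rab} found the exact degree. For $(1-x^2)^\alpha$ with $\alpha>5/2$ the first extension does not exist when $n$ is large \cite{PP}. Peherstorfer proved that it does exist for large $n$ when
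\begin{equation}\label{wan}
w(x)=\sqrt{1-x^2}\,h(x),
\end{equation}
with $h$ positive and analytic on $[-1,1]$ \cite{Peh1}. He also showed that it can be repeated indefinitely when $1/h$ is a polynomial \cite{Peh2}. To our knowledge, infinite Patterson sequences were known only for such Bernstein-Szeg\H{o} weights, for which the orthogonal polynomials are explicit. For $w=1$ the later extensions have been studied numerically \cite{Patterson,REK}. The best lower bound that we know of is $c(1)\ge1$, from Fej\'er's second rule \cite{Fejer}, and we know of no upper bound below the trivial value $2$.

We give three results. In Section \ref{sec3} we show that for $w=1$ two consecutive rules of a doubling sequence cannot both exceed Patterson's degree. In Section \ref{sec6} we prove that Patterson's construction never stops for the weights \eqref{wan}, if the initial Gauss rule is large enough. In Section \ref{sec9} we construct doubling sequences of degree at least $(3/2-\epsilon)n-4$ for all the weights
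\begin{equation}\label{wjac}
w(x)=(1-x)^\alpha(1+x)^\beta h(x),\qquad\alpha,\beta>-1,
\end{equation}
with $h$ as before. Together the first and third results give $c(1)=3/2$. We do not prove that Patterson's own sequence for $w=1$ is infinite.

The main idea comes from the analysis of Nikishin systems by L\'opez Lagomasino and Van Assche \cite{LV}, which builds on \cite{VGK}. There a transformation with a Stieltjes function brings a hidden second cut into the Riemann-Hilbert problem. Cauchy's theorem and the positivity of the measure on that cut are used to count zeros. We apply both steps to the Stieltjes transform of the quadrature error,
\begin{equation}\label{E}
E(z)=\int_{-1}^1\frac{w(x)\,dx}{z-x}-\sum_{j=1}^n\frac{\lambda_j}{z-x_j}.
\end{equation}
This function solves a scalar Riemann-Hilbert problem:
\begin{enumerate}
\item $E$ is analytic in $\mathbb C\setminus[-1,1]$.
\item $E_+(x)-E_-(x)=-2\pi iw(x)$ on $(-1,1)$, away from the nodes.
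\item $E$ has the polar part $-\lambda_j/(z-x_j)$ at $x_j$.
\item $E(z)=\O(z^{-d-2})$ as $z\to\infty$ if and only if $\deg Q\ge d$.
\end{enumerate}
For an interpolatory rule one has $HE=q$, where
\begin{equation}\label{q}
q(z)=\int_{-1}^1\frac{H(x)w(x)}{z-x}\,dx.
\end{equation}

\section{First transformation}\label{sec2}

Suppose that $w$ continues analytically, without zeros, to a symmetric domain around $(-1,1)$. In this domain we put
\begin{equation}\label{N}
N(z)=\frac{E(z)}{\pi w(z)}\pm i,\qquad\pm\Im z>0.
\end{equation}
The jump on $(-1,1)$ disappears. Hence $N$ is meromorphic, real on the interval, and has simple poles at the nodes. The cut has moved to the boundary of the domain, which we call the second contour.

The advantage of $N$ is that the nodes can be doubled by an explicit formula. Let
\begin{equation}\label{M}
M=\frac12\Bigl(N-\frac1N\Bigr).
\end{equation}
This is Newton's step for the equation $N^2=-1$, and so
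\begin{equation}\label{square}
M\mp i=\frac{(N\mp i)^2}{2N}=\frac{E^2}{2\pi^2w^2N},\qquad\pm\Im z>0.
\end{equation}
The poles of $M$ are the old nodes, with half the old residues, and the zeros of $N$. The error has been squared. In general $M$ does not come from a quadrature rule, because it behaves incorrectly on the second contour, and this defect is what we have to study.

Halving the old coefficients also occurs in Laurie's stratified rules \cite{Laurie}. The description of positive rules by a phase function, which we use in Section \ref{sec4}, goes back to Peherstorfer \cite{Peh3}.

\section{The second measure and an upper bound}\label{sec3}

In this section $w=1$. The second contour is $\Sigma=(-\infty,-1]\cup[1,\infty)$, and
\[ N(z)=\frac1\pi\Bigl(\log\frac{1+z}{1-z}+\sum_{j=1}^n\frac{\lambda_j}{x_j-z}\Bigr),\qquad z\in\mathbb C\setminus\Sigma. \]
Let $Q$ be positive. Then $\Im N(z)$ has the sign of $\Im z$, the function $N$ is strictly increasing between its poles on $(-1,1)$, and $|N(z)|\to\infty$ as $z\to\pm1$. Therefore $N$ has at most $n+1$ zeros, all of them simple and in $(-1,1)$.

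On $\Sigma\setminus\{\pm1\}$ the function $E$ is real and $N_\pm=E/\pi\pm i$. It follows that
\begin{equation}\label{sigma}
N_+-N_-=2i,\qquad M_+-M_-=2i(1-\sigma),\qquad\sigma=\frac{E^2}{2(E^2+\pi^2)}.
\end{equation}
The defect of $M$ is thus a positive measure $\sigma(x)\,dx$ on the complement of the interval. It plays the role of the second measure of a Nikishin system.

\begin{theorem}\label{thm1}
Let $w=1$. Let $Q$ be a positive rule with $n$ nodes and degree $d\ge0$. Let $\tilde Q$ be a rule of degree $\tilde d$ with $\tilde n$ nodes, among which are the nodes of $Q$. Then
\begin{equation}\label{upper}
\min(\tilde d,\,2d+2)\le n+\tilde n+1.
\end{equation}
In particular, of any two consecutive rules in a doubling sequence at least one satisfies $\deg Q_m\le(3n_m+1)/2$.
\end{theorem}

\begin{proof}
Let $k$ be the left hand side of \eqref{upper}. Let $\tilde N$ be the function \eqref{N} for $\tilde Q$, and put $\Delta=\tilde N-M$. Since $N\to\pm i$ at infinity, \eqref{square} gives $\Delta(z)=\O(z^{-k-2})$ in both half planes. By \eqref{sigma} we have $\Delta_+-\Delta_-=2i\sigma$ on $\Sigma$.

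Let $\Omega$ be the monic polynomial whose zeros are the nodes of $\tilde Q$ and the zeros of $N$. Then $\deg\Omega\le n+\tilde n+1$. The function $\Omega\Delta$ is analytic in $\mathbb C\setminus\Sigma$, with at most logarithmic singularities at $\pm1$.

Choose $j\in\{0,1\}$ so that $j+\deg\Omega$ is even. All the zeros of $x^j\Omega(x)$ lie in $[-1,1]$, so this polynomial is positive for $|x|>1$. If \eqref{upper} were false, then $j+\deg\Omega\le k$ and $z^j\Omega\Delta=\O(z^{-2})$. Cauchy's theorem in $\mathbb C\setminus\Sigma$ would give
\[ \int_\Sigma x^j\Omega(x)\sigma(x)\,dx=0. \]
This is impossible, because $\sigma>0$ except at isolated points.

For the last statement take $\tilde n=2n+1$. If $d\ge(3n+1)/2$, then $2d+2>3n+2$, and \eqref{upper} forces $\tilde d\le3n+2=(3\tilde n+1)/2$.
\end{proof}

The Patterson extension of a symmetric rule with $n$ odd is symmetric, so its degree is at least $3n+2$. Hence each of Patterson's rules with $n=3,7,15,\ldots$ nodes, as far as they exist, has degree exactly $(3n+1)/2$.

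\section{Normalizing the problem for an analytic weight}\label{sec4}

In Sections \ref{sec4}--\ref{sec6} the weight is \eqref{wan}. We use the variables
\[ z=\frac{u+u^{-1}}2,\qquad s=\frac{u^{-1}-u}2=\sqrt{z^2-1},\qquad|u|<1, \]
and write $\Gamma_r$ for the ellipse $|u|=r$ in the $z$-plane, oriented counterclockwise. Choose $\rho<1$ so that $h$ is analytic and has no zeros on and inside $\Gamma_\rho$, and fix
\[ \rho<r_0<r_1<r_2<1. \]
All constants in these sections depend only on $h$ and on these radii.

Let $H$ be a real polynomial of degree $n$ with leading coefficient $2^n$, let $\nu=n+1$, and define $q$ by \eqref{q}. Since $s_\pm=\pm i\sqrt{1-x^2}$, the function $q+\pi shH$ has no jump on $(-1,1)$. It is bounded near $\pm1$, hence analytic on and inside $\Gamma_\rho$. We put
\[ p(u)=\frac{q+\pi shH}{\pi h}+sH,\qquad p^*(u)=p(1/u). \]
The first term of $p$ is invariant under $u\to1/u$ and the second changes sign. Thus $p$ is analytic for $\rho\le|u|\le1/\rho$, it satisfies $p(\bar u)=\overline{p(u)}$, and
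\begin{equation}\label{pp}
p-p^*=2sH,\qquad p^*=\frac q{\pi h},\qquad\rho\le|u|<1.
\end{equation}
In the upper half plane \eqref{N} becomes $N=i(p+p^*)/(p-p^*)$, so the step \eqref{M} amounts to squaring $p$.

Let $r_0\le r\le r_1$ and $0<\kappa\le1/2$, and assume that $e^{1/\nu}<1/r_2$. We say that $H$ is \emph{$(r,\kappa)$-regular} if the following two conditions hold.
\begin{itemize}
\item[(a)] On the annulus $\mathcal A=\{r\le|u|\le e^{1/\nu}\}$ one has $p=u^{-\nu}e^{L}$, where $L$ is analytic, real for real $u$, and $|uL'(u)|\le\kappa\nu$.
\item[(b)] With $A=\min_{\mathcal A}|p|$, one has $|p|\,|p^*|^2\le\nu^{-8}A^3$ for $r\le|u|\le r_2$.
\end{itemize}
For such $H$ we write $p(e^{-i\theta})=|p|e^{i\varphi(\theta)}$, with $\varphi(\theta)=\nu\theta+\Im L(e^{-i\theta})$. Then
\begin{equation}\label{phase}
\varphi(0)=0,\qquad\varphi(\pi)=\nu\pi,\qquad\nu/2\le\varphi'\le3\nu/2.
\end{equation}

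\begin{lemma}\label{lem1}
A regular polynomial $H$ has $n$ simple zeros in $(-1,1)$, and the interpolatory rule at these zeros is positive.
\end{lemma}

\begin{proof}
On the unit circle $p^*=\bar p$, so \eqref{pp} gives $H(\cos\theta)\sin\theta=|p|\sin\varphi$. By \eqref{phase} there are $n$ zeros $x_j=\cos\theta_j$, determined by $\varphi(\theta_j)=j\pi$. On the interval,
\[ E+\pi sh=\frac{\pi h(p+p^*)}{2H}=\pi w\cot\varphi. \]
Taking residues we find $\lambda_j=\pi w(x_j)\sin\theta_j/\varphi'(\theta_j)>0$.
\end{proof}

\begin{lemma}\label{lem2}
For all large $n$, the orthogonal polynomial $H$ of degree $n$ for the weight $w$ is $(r_0,1/4)$-regular.
\end{lemma}

\begin{proof}
The Laurent series of $\log h$ gives a function $D$ with $D(u)D(1/u)=1/h$, which is analytic and without zeros for $|u|\le1/\rho$ and positive for real $u$. The orthonormal polynomials $P_n$ satisfy
\[ P_n(z)=\frac{u^{-\nu}D(u)}{\sqrt{2\pi}\,s}\bigl(1+o(1)\bigr),\qquad\int_{-1}^1\frac{P_n(x)^2w(x)}{z-x}\,dx=\frac{1+o(1)}s, \]
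uniformly on compact subsets of $\mathbb C\setminus[-1,1]$; see \cite[Thm.~12.1.2]{Szego} and \cite[\S4.2]{Nevai}. By orthogonality the integral equals $P_n(z)\int P_n(x)w(x)(z-x)^{-1}dx$.

Write $H=c_n\sqrt{\pi/2}\,P_n$ with $c_n>0$. On $|u|=\rho$ we obtain from \eqref{pp}
\[ p(u)=c_nu^{-\nu}D(u)\bigl(1+o(1)\bigr),\qquad p(1/u)=c_nu^{\nu}D(1/u)\bigl(1+o(1)\bigr). \]
So $u^\nu p/(c_nD)\to1$ on both circles $|u|=\rho^{\pm1}$, and by the maximum principle also between them. This gives (a), with $L'=\O(1)$. It also gives $|p|\,|p^*|^2=\O(r_2^\nu A^3)$ for $r_0\le|u|\le r_2$, which implies (b).
\end{proof}

\section{Removing the jump on the second contour}\label{sec5}

Let $H$ be $(r,\kappa)$-regular, with $\nu$ large, $r+2/\nu\le r_1$ and $\kappa+1/\nu\le1/2$. We will solve \eqref{orth} and show that $\tilde H=2HG$ is regular again. The second contour is the ellipse $\Gamma_r$.

\subsection*{The approximate new nodes}

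Put $\Theta=p^*/p$. From (b) we have
\begin{equation}\label{Theta}
|\Theta|\le\nu^{-4},\qquad r\le|u|\le r_2.
\end{equation}
Since $|\Theta|=1$ on the unit circle, the maximum principle gives $|\Theta|<1$ for $r\le|u|<1$. By (a), the derivative of $\log|p|$ with respect to $\log|u|$ is at most $-\nu/2$ in $\mathcal A$. As $|p(1/u)|=|p(u/|u|^2)|$, this gives
\begin{equation}\label{Theta2}
|\Theta|\ge e,\qquad|u|=e^{1/\nu}.
\end{equation}

The function $p+p^*$ is an analytic function of $z$ on and inside $\Gamma_r$. By the above it has no zeros off $[-1,1]$, and on the interval it equals $2|p|\cos\varphi$. It therefore has exactly $\nu$ zeros $z_1,\ldots,z_\nu$, which are simple and lie in $(-1,1)$. We define
\[ Z(z)=2^n\prod_{i=1}^\nu(z-z_i),\qquad S=\frac{p+p^*}{2Z}=\frac{sH}Z\cdot\frac{1+\Theta}{1-\Theta}. \]
The function $\log S$ is analytic on and inside $\Gamma_r$. The function $\log(sH/Z)$ is analytic outside $[-1,1]$ and vanishes at infinity. Cauchy's formula then gives, for $z$ outside $\Gamma_{r_2}$,
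\[ \log\frac{sH}Z(z)=\frac1{2\pi i}\int_{\Gamma_{r_2}}\log\frac{1+\Theta(t)}{1-\Theta(t)}\,\frac{dt}{t-z}. \]
By \eqref{Theta} this is $\O(\nu^{-4})$ on $\Gamma_r$. Hence
\begin{equation}\label{S}
S=1+\O(\nu^{-4})
\end{equation}
on $\Gamma_r$, and by the maximum principle also inside it. From $Z=|p|\cos\varphi/S$ and \eqref{phase} we get $|Z'(z_i)|\ge A$.

\subsection*{A linear system for $G$}

We look for $G$ in the form
\[ G=Zg,\qquad g(z)=1+\sum_{i=1}^\nu\frac{a_i}{z-z_i}, \]
with real $a_i$. Put
\[ \tau=\frac{\pi h\,(p^*)^2G}{2S},\qquad B(z)=-\frac1{2\pi i}\int_{\Gamma_r}\frac{\tau(t)\,dt}{t-z},\qquad
Y=\begin{cases}(\tau+B)/Z&\text{inside }\Gamma_r,\\ B/Z&\text{outside }\Gamma_r.\end{cases} \]
Here $\tau/(HZG)$ is the squared error $\pi w(M\mp i)$ from \eqref{square}, and $B$ cancels its jump on $\Gamma_r$. Indeed, by the Sokhotsky-Plemelj formula $Y$ is analytic in $\mathbb C\setminus[-1,1]$, and $Y(z)=\O(z^{-n-2})$ at infinity.

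Using $sHZ=(p^2-(p^*)^2)/(4S)$, we find inside $\Gamma_r$ that
\begin{equation}\label{Y}
Y+\pi shHG=\frac1Z\Bigl(\frac{\pi hG\,(p^2+(p^*)^2)}{4S}+B\Bigr).
\end{equation}
The expression in brackets is analytic in $z$ inside $\Gamma_r$. At $z_i$ one has $p^2=(p^*)^2=-|p|^2$. So \eqref{Y} has no poles if and only if
\begin{equation}\label{system}
a_i=\frac{2S(z_i)B(z_i)}{\pi h(z_i)\,|p(z_i)|^2\,Z'(z_i)},\qquad1\le i\le\nu,
\end{equation}
where $|p(z_i)|\ge A$ denotes the value of $|p|$ at either point over $z_i$.

The right hand side of \eqref{system} is a real affine function of $(a_1,\ldots,a_\nu)$. On $\Gamma_r$ we have $|Z|\le|p|$, so (b) gives $\tau=\O(\nu^{-8}A^3|g|)$. The distance from $\Gamma_r$ to the interval is bounded below. Therefore the constant part of the affine map is $\O(\nu^{-8})$, and its linear part has norm $\O(\nu^{-7})$ for the maximum norm. For large $\nu$ the system has a unique solution, and
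\begin{equation}\label{aB}
a_i=\O(\nu^{-8}),\qquad B=\O(\nu^{-7}A^3)\ \text{ on and inside }\Gamma_{r+1/\nu}.
\end{equation}

With this choice $Y$ is bounded near the interval, has the jump $-2\pi iHGw$ there, and vanishes at infinity. Hence
\[ Y(z)=\int_{-1}^1\frac{H(x)G(x)w(x)}{z-x}\,dx, \]
and the decay $Y=\O(z^{-n-2})$ is precisely the orthogonality \eqref{orth}.

\subsection*{The new polynomial is regular}

The polynomial $\tilde H=2HG$ has degree $2\nu-1$ and leading coefficient $2^{2\nu-1}$. By \eqref{pp}, the function $\tilde p$ that belongs to it satisfies
\begin{equation}\label{pnew}
\tilde p^*=\frac{g\,(p^*)^2}S+\frac{2B}{\pi hZ},\qquad\tilde p=\frac{g\,p^2}S+\frac{2B}{\pi hZ},\qquad r<|u|<1/r.
\end{equation}

Consider the two circles $|u|=r+1/\nu$ and $|u|=e^{1/\nu}$. On them $|Z|=|p||1+\Theta|/(2|S|)\ge|p|/4$, by \eqref{Theta}, \eqref{Theta2} and \eqref{S}. Their images in the $z$-plane are at distance at least a constant times $\nu^{-2}$ from the interval, so that $g=1+\O(\nu^{-5})$ there. Together with \eqref{S} and \eqref{aB} this gives
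\begin{equation}\label{main}
\tilde p=p^2\bigl(1+\O(\nu^{-4})\bigr)
\end{equation}
on both circles. The quotient $\tilde p/p^2$ is analytic between them, so \eqref{main} holds there too.

Put $\tilde L=2L+\log(\tilde p/p^2)$. On the smaller annulus $r+2/\nu\le|u|\le e^{1/(2\nu)}$, Cauchy's estimate gives
\[ |u\tilde L'|\le2\kappa\nu+\O(\nu^{-3})\le(\kappa+1/\nu)\,2\nu. \]
This is (a) for $\tilde H$, and the new minimum satisfies $\tilde A\ge A^2/2$.

For $r+2/\nu\le|u|\le r_2$, it follows from \eqref{pnew}, \eqref{aB} and (b) that $\tilde p^*=\O(\nu^{-7}A^3/|p|)$. Consequently
\[ |\tilde p|\,|\tilde p^*|^2=\O(\nu^{-14}A^6)\le(2\nu)^{-8}\tilde A^3 \]
for large $\nu$, which is (b). We conclude that $\tilde H$ is $(r+2/\nu,\kappa+1/\nu)$-regular.

\section{Patterson sequences for analytic weights}\label{sec6}

\begin{theorem}\label{thm2}
Let $w(x)=\sqrt{1-x^2}\,h(x)$, where $h$ is positive on $[-1,1]$ and analytic in a neighborhood of it. There is an $n_*$ such that, for every $n\ge n_*$, the Gauss rule $Q_0$ with $n$ nodes is the first term of an infinite sequence in which each $Q_{m+1}$ is the Patterson extension of $Q_m$. All nodes lie in $(-1,1)$, all coefficients are positive, and the nodes added at each step interlace with the old ones.
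\end{theorem}

\begin{proof}
By Lemma \ref{lem2} the node polynomial of $Q_0$ is $(r_0,1/4)$-regular. We apply Section \ref{sec5} repeatedly. Since $\nu$ doubles at each step, the total increase of $r$ is at most $4/(n+1)$ and that of $\kappa$ is at most $2/(n+1)$. For large $n$ we thus stay in the range $r\le r_1$, $\kappa\le1/2$, and every node polynomial is regular. Lemma \ref{lem1} gives the location of the nodes and the positivity.

By \eqref{main} the phases of two consecutive rules satisfy $\tilde\varphi=2\varphi+\O(\nu^{-4})$. At the $j$th old node $\varphi=j\pi$ and $\tilde\varphi\in\pi\mathbb Z$, so that $\tilde\varphi=2j\pi$. Hence the old nodes are the new nodes of even index.
\end{proof}

\section{The global parametrix for Jacobi weights}\label{sec7}

For the weights \eqref{wjac} the second contour in general reaches the endpoints, where $N\mp i$ is not small. We therefore start from a model in which the step \eqref{M} is exact. This is $N=-\cot\nu y$, which corresponds to the trapezoidal rule in a variable $y$. To deal with the endpoints we use a change of variable that is flat there, as in the periodizing transformations of Sidi \cite{Sidi}.

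Put $x=\cos\theta$ and $v(\theta)=w(\cos\theta)\sin\theta$. We have to integrate cosine polynomials $T$ against $v$ on $[0,\pi]$, and $\|T\|$ denotes the maximum norm. Fix $0<\epsilon\le1/10$ and an integer $k$ for which
\[ \mu=(2k+1)\bigl(2\min(\alpha,\beta)+2\bigr)\ge2. \]
Define the entire function $\chi$ by
\[ \chi'(t)=\mathrm{const}\cdot(1-\cos^{2K}t)^k,\qquad\chi(0)=0,\quad\chi(\pi)=\pi. \]
The constant tends to $1$ as $K\to\infty$. We can therefore fix $K$ so that $|\chi'|\le1+\epsilon/12$ in some strip around the real line.

The derivative $\chi'$ vanishes to order $2k$ at $0$ and $\pi$ and is positive in between. Hence
\begin{equation}\label{chi}
\chi'(t)\ge c\sin\chi(t),\qquad0\le t\le\pi,
\end{equation}
and
\[ f(t):=v(\chi(t))\chi'(t)=(\sin\tfrac t2)^{\mu_1-1}(\cos\tfrac t2)^{\mu_2-1}f_0(t), \]
where $\mu_1,\mu_2\ge\mu$ and $f_0$ is analytic near $[0,\pi]$. From now on $c,C>0$ may depend on $w,\epsilon,k,K$, but not on $\nu$ or on the function $\psi$ below.

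For a large even integer $\nu$ we put
\[ J=\lfloor(\tfrac12-\tfrac\epsilon3)\nu\rfloor,\qquad d=3J-1,\qquad\delta_\nu=\frac{2\mu\log\nu}{(1+\epsilon)\nu}. \]
We call $\psi$ \emph{$\nu$-admissible} if $\psi(y)-y$ is a real sine polynomial and $|\psi'(y)-1|\le\epsilon/12$ for $|\Im y|\le\delta_\nu$. For large $\nu$ one then has
\begin{equation}\label{lip}
|(\chi\circ\psi)'(y)|\le1+\epsilon/4,\qquad|\Im y|\le\delta_\nu.
\end{equation}
The parametrix is the positive rule $Q_\psi T=\sum_{j=1}^{\nu-1}W_jT(\theta_j)$, where
\[ y_j=\frac{j\pi}\nu,\qquad\theta_j=\chi(\psi(y_j)),\qquad W_j=\frac\pi\nu f(\psi(y_j))\psi'(y_j). \]

\begin{lemma}\label{lem3}
If $\psi$ is $\nu$-admissible and $\deg T\le d$, then
\[ \Bigl|Q_\psi T-\int_0^\pi Tv\,d\theta\Bigr|\le C\nu^{-\mu}\|T\|. \]
\end{lemma}

\begin{proof}
Consider the rectangle $0\le\Re y\le\pi$, $|\Im y|\le\delta_\nu$. The function $\psi$ maps its vertical sides into the lines $\Re t=0$ and $\Re t=\pi$, and $\Re\psi'>0$. So the image of the rectangle lies between these lines. Thus
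\[ F(y)=T(\chi(\psi(y)))f(\psi(y))\psi'(y) \]
is analytic in the rectangle and continuous up to its boundary.

Let $C_+$ and $C_-$ run from $0$ to $\pi$ along the upper and the lower half of the boundary. The residue theorem gives the Abel-Plana formula
\[ Q_\psi T-\int_0^\pi Tv\,d\theta=\int_{C_+}\frac{F(y)\,dy}{e^{-2i\nu y}-1}+\int_{C_-}\frac{F(y)\,dy}{e^{2i\nu y}-1}. \]
By Bernstein's inequality $|T(\theta)|\le\|T\|e^{d|\Im\theta|}$ and \eqref{lip},
\[ |T(\chi(\psi(y)))|\le\|T\|e^{(3-\epsilon)\nu|\Im y|/2}. \]
The horizontal sides therefore contribute at most $Ce^{-(1+\epsilon)\nu\delta_\nu/2}\|T\|=C\nu^{-\mu}\|T\|$. The vertical sides contribute at most
\[ C\|T\|\int_0^\infty\frac{t^{\mu-1}e^{3\nu t/2}}{e^{2\nu t}-1}\,dt\le C\nu^{-\mu}\|T\|.\qedhere \]
\end{proof}

\section{Correcting the parametrix}\label{sec8}

We now make the rule exact. The nodes with even index belong to the previous rule and must stay fixed. We may change the coefficients and move the nodes with odd index, which gives three parameters for every two nodes.

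Divide $[0,\pi]$ into $J$ intervals $I_1,\ldots,I_J$ of equal length, and remove a piece of length $\pi\epsilon/(4\nu)$ from both ends of each. The remaining length is at least $(2\pi/\nu)(1+5\epsilon/12)$. By \eqref{lip} the gaps between the $\theta_j$ are at most $(\pi/\nu)(1+\epsilon/4)$. Each shortened interval therefore contains two consecutive nodes. We select such a pair, and write $\theta_\ell^e$ and $\theta_\ell^o$ for its members of even and odd index.

The selected nodes are at distance at least $c/\nu$ from $0$ and $\pi$, so \eqref{chi} gives $\chi'\ge c/\nu$ near them. It follows that they are at least $c\nu^{-2}$ apart, and that their cosines are at least $c\nu^{-3}$ apart. Their coefficients satisfy
\begin{equation}\label{W}
c\nu^{-b_1}\le W_\ell^e,\,W_\ell^o\le C,\qquad b_1=3+2\max(\alpha,\beta,0).
\end{equation}
It is essential that these exponents, and the one in the next lemma, do not depend on $k$.

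\begin{lemma}\label{lem4}
There is an absolute constant $b_0$ such that, for $\deg T\le d$,
\[ \|T\|\le C\nu^{b_0}\max_\ell\max\bigl(|T(\theta_\ell^e)|,|T(\theta_\ell^o)|,|T'(\theta_\ell^o)|\bigr). \]
\end{lemma}

\begin{proof}
In this proof $\O(1)$ in an exponent is bounded by an absolute constant, and we omit factors between $c$ and $C$. Put
\[ \Omega(x)=\prod_{\ell=1}^J(x-\cos\theta_\ell^e)(x-\cos\theta_\ell^o)^2,\qquad\eta_j=\cos(j\pi/J). \]
Let $x=\cos\theta$ with $\theta\in I_{\ell_0}$. The product
\[ \Pi(x)=\prod_{\substack{0\le j\le J\\ j\ne\ell_0-1,\,\ell_0}}|x-\eta_j|=\frac{2^{1-J}|\sin\theta\sin J\theta|}{|x-\eta_{\ell_0-1}|\,|x-\eta_{\ell_0}|} \]
lies between $c\,2^{-J}$ and $CJ^32^{-J}$, and each of its factors lies between $cJ^{-2}$ and $2$.

If $|\ell-\ell_0|\ge2$ and $\theta'\in I_\ell$, then $|x-\cos\theta'|$ lies between $|x-\eta_{\ell-1}|$ and $|x-\eta_\ell|$. Multiplying these bounds over $\ell$ gives, on either side, $\Pi(x)$ with at most two factors omitted. So the factors of $\Omega(x)$ with $|\ell-\ell_0|\ge2$ have a product of modulus $8^{-J}\nu^{\O(1)}$. There are at most nine other factors.

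Let $\xi$ be a zero of $\Omega$ of multiplicity $m\in\{1,2\}$, and let $\Omega_\xi=\Omega/(x-\xi)^m$. Using the separation of the zeros, we obtain
\[ \max_{[-1,1]}|\Omega_\xi|\le8^{-J}\nu^{\O(1)},\qquad|\Omega_\xi(\xi)|\ge8^{-J}\nu^{-\O(1)},\qquad\Bigl|\frac{\Omega_\xi'(\xi)}{\Omega_\xi(\xi)}\Bigr|\le C\nu^4. \]
As a function of $x$, $T$ is a polynomial of degree less than $\deg\Omega=3J$. It is therefore given by Hermite's interpolation formula at the zeros of $\Omega$. By the three estimates, the fundamental polynomials are bounded by $\nu^{\O(1)}$ on $[-1,1]$. Passing from $d/dx$ to $d/d\theta$ at the selected nodes costs another factor $C\nu$.
\end{proof}

Put $b=b_0+b_1$. We now fix $k$ so large that
\begin{equation}\label{mu}
\mu\ge(b+3)(1+\epsilon)/\epsilon.
\end{equation}

\begin{lemma}\label{lem5}
Let $\nu$ be large and let $\psi$ be $\nu$-admissible. There is a real sine polynomial $\omega$ with the following properties.
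\begin{enumerate}
\item $\omega(y_j)=0$ for even $j$.
\item $|\omega'(y)|\le C/\nu$ for $|\Im y|\le\delta_{2\nu}$.
\item The points $\cos\chi\bigl((\psi+\omega)(y_j)\bigr)$, $1\le j\le\nu-1$, are the nodes of a positive rule of degree at least $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mathbf a=(a_\ell,a_\ell',a_\ell'')_{\ell}\in\mathbb R^{3J}$ we modify $Q_\psi$ by replacing
\[ W_\ell^e\to W_\ell^e+a_\ell,\qquad W_\ell^o\to W_\ell^o+a_\ell',\qquad\theta_\ell^o\to\theta_\ell^o+a_\ell''. \]
Let $\Phi(\mathbf a)$ be the error of the modified rule, as a functional on the cosine polynomials of degree $\le d$. This space also has dimension $3J$. We use the $\ell^1$ norm for $\mathbf a$ and the dual of the maximum norm for $\Phi$.

Lemma \ref{lem3} gives $\|\Phi(0)\|\le C\nu^{-\mu}$. The derivative $\Phi'(0)$ is the transpose of the map
\[ T\mapsto\bigl(T(\theta_\ell^e),\,T(\theta_\ell^o),\,W_\ell^oT'(\theta_\ell^o)\bigr)_\ell. \]
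By Lemma \ref{lem4} and \eqref{W} it is invertible, and $\|\Phi'(0)^{-1}\|\le C\nu^b$. Bernstein's inequality for $T'$ and $T''$ gives $\|\Phi'(\mathbf a)-\Phi'(0)\|\le C\nu^2\|\mathbf a\|$ when $\|\mathbf a\|\le1$.

Since $\mu>2b+2$, the map $\mathbf a\mapsto\mathbf a-\Phi'(0)^{-1}\Phi(\mathbf a)$ is a contraction of a ball of radius $C\nu^{b-\mu}$ into itself. Its fixed point is a zero of $\Phi$. By \eqref{W} and \eqref{mu}, the modified coefficients are still positive.

Let $\gamma_j$ be the change of $\chi^{-1}(\theta_j)$ under this modification. It vanishes for even $j$. Since $\chi'\ge c/\nu$ near the selected nodes, $\sum_j|\gamma_j|\le C\nu^{b+1-\mu}$. Let $\omega$ be the sine polynomial of degree $<\nu$ with $\omega(y_j)=\gamma_j$. Its coefficients $\frac2\nu\sum_j\gamma_j\sin ly_j$ are bounded by $C\nu^{b-\mu}$. For $|\Im y|\le\delta_{2\nu}$ we get, using \eqref{mu},
\[ |\omega'(y)|\le C\nu^{b+2-\mu}e^{\nu\delta_{2\nu}}\le C\nu^{b+2-\mu\epsilon/(1+\epsilon)}\le C/\nu. \]
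In particular $\psi+\omega$ is increasing on $[0,\pi]$, so the modified nodes are distinct and lie in $(-1,1)$.
\end{proof}

\section{Nested rules of almost optimal degree}\label{sec9}

It remains to iterate Lemma \ref{lem5}. As in the Kolmogorov-Arnold-Moser scheme, we give up part of the strip of analyticity at each step.

\begin{theorem}\label{thm3}
Let $w(x)=(1-x)^\alpha(1+x)^\beta h(x)$, where $\alpha,\beta>-1$ and $h$ is positive on $[-1,1]$ and analytic in a neighborhood of it. For every $\epsilon>0$ there is a doubling sequence $(Q_m)_{m\ge m_0}$, with $n_m=2^m-1$ nodes in $(-1,1)$, such that
\[ \deg Q_m\ge\bigl(\tfrac32-\epsilon\bigr)n_m-4,\qquad m\ge m_0. \]
\end{theorem}

\begin{proof}
We may assume that $\epsilon\le1/10$. Start with $\psi_{m_0}(y)=y$, where $m_0$ is large. If $\psi_m$ is $2^m$-admissible, then Lemma \ref{lem5} with $\nu=2^m$ gives a sine polynomial $\omega_m$ and a positive rule $Q_m$ of degree at least $3J-1\ge(3/2-\epsilon)n_m-4$. Put $\psi_{m+1}=\psi_m+\omega_m$. The widths $\delta_\nu$ decrease, so for $|\Im y|\le\delta_{2\nu}$
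\[ |\psi_{m+1}'(y)-1|\le\sum_{i=m_0}^mC2^{-i}\le C2^{1-m_0}. \]
The constant $C$ does not depend on $m_0$, so this is at most $\epsilon/12$ when $m_0$ is large enough. Hence $\psi_{m+1}$ is $2^{m+1}$-admissible and the construction continues.

The nodes of $Q_m$ are $\cos\chi(\psi_{m+1}(j\pi/2^m))$. Since $\omega_{m+1}$ vanishes at the points $j\pi/2^m$, they are the nodes of $Q_{m+1}$ with even index.
\end{proof}

\begin{theorem}
For Lebesgue measure on $[-1,1]$ the constant \eqref{cw} is $c(1)=3/2$.
\end{theorem}

\begin{proof}
Theorem \ref{thm3} with $\alpha=\beta=0$ and $h=1$ gives $c(1)\ge3/2$. Theorem \ref{thm1} gives $c(1)\le3/2$.
\end{proof}

\section{Concluding remarks}

After the cut of the error function has been moved to a second contour, one Newton step doubles the nodes and squares the error. What is left is a defect on that contour. For $w=1$ the defect is a positive measure, and this limits the degree. For the weights \eqref{wan} the contour stays away from the interval, and the defect is small enough to be removed at every level.

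The upper bound does depend on the weight. The Gauss rules with $2^m-1$ nodes for $\sqrt{1-x^2}$ are nested, so $c(w)=2$ in that case. The lower bound holds for all the weights \eqref{wjac}, including those of \cite{PP} for which even the first Kronrod extension fails.

We have not shown that the supremum $c(1)=3/2$ is attained, and Patterson's original question for $w=1$ remains open. The measure $\sigma$ in \eqref{sigma} has density tending to $1/2$ at the endpoints at every level, so the small parameter of Section \ref{sec5} is missing there. A solution seems to require a local analysis at $\pm1$ that stays uniform under repeated doubling.

\end{document}
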